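\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\sh}[2]{[#1 \mathrel{{+}{=}} #2]}

\title{A short proof that conjugacy of reversible cellular automata is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo proved that in a suitable finitely-generated group of reversible cellular
automata, no algorithm separates the pairs that are conjugate by an involution
of the group from the pairs where one automaton does not even embed in the
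other as a dynamical system. We give a short proof of this theorem, for every
subshift that explicitly simulates a full shift. The only result we import is
the undecidability of periodicity for reversible Turing machines, and we use it
as a black box. The conjugating involution is given by a formula, and it lies
in a fixed finitely-generated group by a commutator identity for Toffoli gates.
\end{abstract}

\section{Introduction and main results}

The second of Dehn's decision problems \cite{De11} asks whether two given
elements of a group are conjugate. For a group of homeomorphisms the question
also has a dynamical reading, in which any homeomorphism may serve as the
conjugator. Epperlein \cite{Ep17} raised the decidability of conjugacy for
cellular automata, and Jalonen and Kari \cite{JaKa20} proved undecidability
under both readings, using non-reversible automata. Salo \cite{Sa20} settled
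the reversible case, and did so inside a single finitely-generated (f.g.) group.

The proof in \cite{Sa20} starts from the theorem of Kari and Ollinger
\cite{KaOl08} that periodicity of reversible Turing machines is undecidable. It
then has four main parts. An orbit with a special visiting pattern is extracted
from the inner workings of the Kari--Ollinger machines. A conjugator is built
from canonical orbit representatives, and is factored into even marker
permutations. These are placed in an f.g.\ group by means of the marker lemma, a
lemma on periods of words, and commutator calculus in perfect groups. Finally,
the dependence of the alphabet on the machine is removed by the universality
theorem of \cite{Sa18a}.

Two recent papers return to this construction. The closer one is by Gajardo and
Salo \cite{GaSa26}, who prove that it is undecidable whether a reversible
cellular automaton is conjugate to its inverse. They already use \cite{KaOl08}
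as a black box. Their alphabet depends on the machine, their conjugator again
comes from orbit representatives, and for a version in an f.g.\ group they point
to the methods of \cite{Sa20}. In \cite{Sa26}, Salo proves undecidability of
topological conjugacy in the Brin--Thompson groups $nV$, $n \geq 2$, through a
finer analysis of the Kari--Ollinger machines.

Here we prove the main theorem of \cite{Sa20} in full, with none of the four
parts listed above.

\subsection{Main results}

Let $\Omega = (\F^4)^\Z$ be the full shift with four binary tracks. Let
$\Gamma \leq \Aut(\Omega)$ be the f.g.\ group generated by the \emph{partial
shifts}, which shift one track, and the \emph{symbol permutations}, which apply
one permutation of $\F^4$ in every cell. Explicit simulation is defined in
Section~\ref{sec:Simulation}.

\begin{theorem}[{\cite[Theorem~1]{Sa20}}]
\label{thm:Main}
Suppose a subshift $X \subset A^H$ on a group $H$ explicitly simulates a full
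shift $B^\Z$ with $|B| \geq 2$. There are an f.g.\ group $G \leq \Aut(X)$, whose
word problem is in co-NP, and computable maps $\alpha, \beta : \N \to G$ for
which the following conditions on $n$ are equivalent:
\begin{enumerate}
\item the $n$th program halts;
\item an involution of $G$ conjugates $\beta(n)$ to $\alpha(n)$;
\item $\alpha(n)$ and $\beta(n)$ are conjugate in $\Aut(X)$;
\item the joint actions $(X,\sigma,\alpha(n))$ and $(X,\sigma,\beta(n))$ with
the shift are isomorphic;
\item $(X,\alpha(n))$ and $(X,\beta(n))$ are isomorphic;
\item $(X,\beta(n))$ embeds into $(X,\alpha(n))$;
\item both of (equivalently, at least one of) $\alpha(n), \beta(n)$ are periodic.
\end{enumerate}
One can take $G \cong \Gamma$.
\end{theorem}

The idea is as follows. We run a Turing machine slowly, and give every cell two
extra bits $y$ and $z$. Under $\alpha$, the bit $z$ blinks exactly when $y = 1$.
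Under $\beta$, the opposite rule holds in the cells to the left of a head. If
the machine is not periodic, a head can cross arbitrarily long intervals. Then
$\beta$ can turn a long still region into a blinking one, which $\alpha$ cannot
do. If the machine is periodic, the difference can be corrected cell by cell. In
a cell that is always left of a head, we flip $y$. Any other cell is left of a
head for stretches of even length, and we flip $z$ when the remaining part of
the stretch is odd.

Blinking bits, the clock modulo four, and the comparison of fixed points with
points of period two come from \cite{Sa20}. Confining heads to zones, at whose
ends time is reversed, goes back to \cite{KaOl08}; see also \cite{GaSa26}. The
use of a control track is from \cite{Sa18a}, and conveyor belts are from
\cite{KiRo90,Sa18d}. The commutator identity is the one used by Ben-Or and Cleve
\cite{BeCl92} and in circuits with a borrowed bit \cite{Ba95}. What we add is to
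let the \emph{side} of the head control the blinking, and to use all limits of
orbit segments in place of a single orbit closure. Then no special orbit is
needed, and the conjugator merely adds a function of two tracks to the other
two. Such maps are easily seen to lie in $\Gamma$.

\subsection{A corollary}

As in \cite{Sa20}, items (2) and (5) give the following.

\begin{corollary}
With $X$ and $G$ as above, the conjugacy problem is undecidable in every f.g.\
group between $G$ and $\Homeo(X)$.
\end{corollary}

\section{Definitions and conventions}

A subshift on $H$ is a closed subset of $A^H$, with $A$ finite, that is
invariant under left translations. A \emph{block map} is a continuous
shift-commuting map, and $\Aut(X)$ is the group of bijective block maps of $X$.
On $\Z$ the shift is $\sigma(x)_i = x_{i+1}$. We add and multiply elements of
$\F^\Z$ cellwise, and write $0$ and $1$ for the constant configurations. A map
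is \emph{periodic} if it has finite order. An \emph{embedding} of systems is a
continuous equivariant injection. Elements of f.g.\ groups are given as words in
the generators.

A \emph{one-head machine} has a finite state set $Q$, a finite tape alphabet
$S$, and instructions of two kinds. A \emph{write} instruction $(q,s,q',s')$
applies in state $q$ on the symbol $s$, and replaces them by $q'$ and $s'$. A
\emph{move} instruction $(q,d,q')$, where $d = \pm 1$, applies in state $q$ on
any symbol, moves the head by $d$, and enters $q'$. Our machines are
\emph{complete} and \emph{reversible}. That is, exactly one instruction applies
to each pair $(q,s)$, and two distinct instructions enter the same state only if
they are write instructions that write different symbols. Such a machine acts
injectively on the set $Q \times \Z \times S^\Z$ of triples (state, head
position, tape). The following is the one external result we use.

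\begin{theorem}[Kari and Ollinger {\cite[Theorem~8 and its proof]{KaOl08}}]
\label{thm:KO}
From $n$ one can compute a complete reversible one-head machine $M_n$ which is
periodic if and only if the $n$th program halts.\footnote{It does not matter
whether the head or the tape is moved, as long as $|S| \geq 2$. Suppose $M^N$
takes every configuration to a translate of itself. A translation by $k \neq 0$
forces the tape to be $k$-periodic far from the head. Changing one remote cell
destroys this without affecting $k$, so $k = 0$.}
\end{theorem}

We distinguish systems by the following property.

\begin{definition}
Let $\varphi$ be a homeomorphism of $X$. A pair $(p,p')$ is \emph{linked} if it
is in the closure of $\{(x,\varphi^t(x)) \mid x \in X,\ t \in \Z\}$. A
\emph{switch} is a linked pair in which $p$ is fixed and $p'$ has least period
two.
\end{definition}

Linking is the classical prolongation relation \cite{AuSe64}, with both
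directions of time allowed. Continuous equivariant maps send linked pairs to
linked pairs, so \emph{embeddings send switches to switches}.

\subsection{Explicit simulation of full shifts}
\label{sec:Simulation}

We restate \cite[Definition~1]{Sa20} in the case where a full shift is simulated.

\begin{definition}
A subshift $X$ on $H$ \emph{explicitly simulates} $B^\Z$ if, after recoding by a
conjugacy, it has the following form. A symbol consists of a finite, possibly
empty list of \emph{slots}, and possibly other data. Each slot holds a
\emph{letter} of $B$ and a \emph{pointer} in $H \times \N$. If the slot $(h,j)$
of a point, meaning the $j$th slot at $h \in H$, has pointer $(h',j')$, then its
\emph{successor} is $(hh',j')$. We require:
\begin{itemize}
\item[(S1)] In every $p \in X$, taking successors is a permutation of the slots.
Its orbits are called \emph{tapes}. Reading the letters along the tape in both
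directions, with the slot $e$ as origin, gives $\rho_e(p) \in B^\Z$. (A finite
tape is read cyclically.)
\item[(S2)] Changing the letters on one tape arbitrarily gives a point of $X$.
\item[(S3)] Every point of $B^\Z$ is of the form $\rho_e(p)$.
\end{itemize}
\end{definition}

Since $X$ is closed, (S2) lets us change the letters on all tapes at once.

\begin{lemma}
\label{lem:Lift}
If $X$ explicitly simulates $B^\Z$, where $|B| \geq 2$, there is an injective
homomorphism $\varphi \mapsto \hat\varphi$ from $\Aut(B^\Z)$ to $\Aut(X)$ with
the following property. If $\varphi$ fixes a constant configuration, then
$\hat\varphi$ has a switch if and only if $\varphi$ does.
\end{lemma}

\begin{proof}
Define $\hat\varphi(p)$ by writing the letter $\varphi(\rho_e(p))_0$ into each
slot $e$ of $p$, and changing nothing else. There are finitely many possible
pointers, so tapes can be followed locally in both directions, and $\hat\varphi$
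is a block map of $X$. We have
$\rho_e \circ \hat\varphi = \varphi \circ \rho_e$. Hence
$\varphi \mapsto \hat\varphi$ is a homomorphism, and by (S3) it is injective.

Let $(p,p')$ be a switch of $\hat\varphi$, and let $e$ be a slot of $p'$ whose
letter is changed by $\hat\varphi$. The set $U$ of points that have the slot $e$
is clopen and $\hat\varphi$-invariant, so $(p,p')$ is a linked pair of the
subsystem $U$. The map $\rho_e$ is continuous and equivariant on $U$, and
$\rho_e(p')$ is not fixed. So $(\rho_e(p),\rho_e(p'))$ is a switch of $\varphi$.

Conversely, (S3) applied to a point with no shift period shows that some point
of $X$ has an infinite tape. Fill all its other tapes with a constant
configuration fixed by $\varphi$. Letting the letters of the chosen tape vary
embeds $(B^\Z,\varphi)$ into $(X,\hat\varphi)$.
\end{proof}

\begin{lemma}
\label{lem:Phi}
For $X$ as in Theorem~\ref{thm:Main}, there is an injective homomorphism
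$\Phi : \Aut(\Omega) \to \Aut(X)$ such that, whenever $\varphi(0) = 0$, the map
$\Phi(\varphi)$ has a switch if and only if $\varphi$ does.
\end{lemma}

\begin{proof}
We first show that $B^\Z$ explicitly simulates $\Omega$. Assume $0,1 \in B$, and
consider the \emph{code words} $110\,b_1 0\, b_2 0 \cdots b_8 0$ with
$b_i \in \{0,1\}$. A code word contains $11$ only at its start and ends in $0$,
so occurrences of code words never overlap. In particular, changing the bits
$b_i$ neither destroys nor creates an occurrence. Recode each occurrence as one
symbol with two slots, followed by blanks. The upper slot holds
$b_1 \cdots b_4$ and the lower slot holds $b_5 \cdots b_8$. The upper slot
points to the upper slot of the adjacent code word on the right if there is one,
and otherwise to the lower slot of its own word. Symmetrically, the lower slot
points to the lower slot of the adjacent code word on the left, or else to the
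upper slot of its own word. Then (S1) and (S2) hold, and bi-infinite
concatenations of code words give (S3).

Now apply Lemma~\ref{lem:Lift} twice, from $\Omega$ to $B^\Z$ and from $B^\Z$ to
$X$. Constant points of $B^\Z$ contain no code words, so every map obtained in
the first step fixes them, as the second step requires.
\end{proof}

\section{Conjugacy of reversible cellular automata}

By Lemma~\ref{lem:Phi}, we can work in $\Omega$. We write its points as
$(c,x,y,z)$, or as $(\xi,y,z)$ with $\xi = (c,x) \in Y = (\F^2)^\Z$. Fix $n$,
and let $M = M_n$.

\subsection{The construction}

Let $\Sigma$ consist of a \emph{left letter} $s^L$ and a \emph{right letter}
$s^R$ for each $s \in S$, a \emph{head} $q_k$ for each $q \in Q$ and each
\emph{phase} $k \in \Z/8\Z$, and enough inert letters that we can identify
$\Sigma$ with $\F^m$ for some $m$. For every instruction of $M$, pair up words
of length two as follows:
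\[
\begin{array}{rcll}
q_0\, s^R & \leftrightarrow & q'_4\, (s')^R & \quad\text{for } (q,s,q',s'), \\[2pt]
q_0\, s^R & \leftrightarrow & s^L\, q'_4 & \quad\text{for } (q,1,q') \text{ and all } s \in S, \\[2pt]
s^L\, q_0 & \leftrightarrow & q'_4\, s^R & \quad\text{for } (q,-1,q') \text{ and all } s \in S.
\end{array}
\]
Let $W$ be the set of words listed. As $M$ is complete and reversible, no word
is listed twice, so the pairing is an involution $\pi$ of $\Sigma^2$ that is the
identity outside $W$. For the same reason, no letter both begins a word of $W$
and ends one. So occurrences of words of $W$ never overlap, and applying $\pi$
to some of them neither destroys nor creates an occurrence.

Consider finite or infinite words over $\Sigma$. Let $a$ be the involution that
applies $\pi$ to all occurrences of words of $W$. Let $b$ add one to the phase
of every head, and put $T = b \circ a$.

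We let $T$ act on $Y$ as follows. A \emph{frame} is an occurrence of $10^{2m-1}$
on the track $c$. Frames do not overlap, and in each frame the track $x$ holds
two letters of $\Sigma$. A maximal run of adjacent frames thus holds a word over
$\Sigma$. Let $f \in \Aut(Y)$ apply $T$ to each of these words and change
nothing else. Define a block map $u : Y \to \F^\Z$ by setting $u(\xi)_i = 1$ if
and only if $i$ is one of the $m$ cells of a left letter in a frame. Our two
automorphisms of $\Omega$ are
\begin{align*}
\alpha'(\xi,y,z) &= (f(\xi),\ y,\ z+y), \\
\beta'(\xi,y,z) &= (f(\xi),\ y,\ z+y+u(\xi)).
\end{align*}
Both fix $0$, since it has no frames.

\begin{lemma}
\label{lem:f}
The maps $f$ and $u$ have the following properties.
\begin{itemize}
\item[(i)] No point has least period two under $f$.
\item[(ii)] For fixed $\xi$ and $i$, all times $t$ with
$u(f^t\xi)_i \neq u(f^{t+1}\xi)_i$ have the same parity.
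\item[(iii)] If $M$ is periodic, so is $f$.
\item[(iv)] If $M$ is not periodic, then $f$ has a linked pair $(\xi,\xi')$ of
fixed points with $u(\xi) = 0$ and $u(\xi') = 1$, and $f$ is not periodic.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{zone} of a word is a maximal interval consisting of one head, left
letters before it, and right letters after it. Distinct zones are disjoint, and
every occurrence of a word of $W$ lies in a zone. So $a$ and $b$ act on each
zone separately, and change nothing outside the zones. Clearly $b$ preserves the
zones. So does $a$, because it maps each zone into a zone and is an involution.

Each application of $T$ increases the phase of the head of a zone by one modulo
$4$. Hence a point whose frames contain a head can only have periods divisible
by $4$. All other points are fixed, which gives (i). A position can gain or lose
a left letter only when it lies in a zone whose head has phase $0$ modulo $4$,
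which gives (ii).

Suppose a zone has the head $q_k$ at position $i$. Delete the head, move the
later letters one step to the left, drop the superscripts, and pad with a fixed
symbol to get a tape in $S^\Z$. With the state $q$ and the head position $i$,
this is a configuration of $M$. For a given interval, this configuration and the
phase determine the content of the zone. The map $b$ does not change the
configuration, and $a$ performs one step of $M$, undoes one step, or does
nothing. If $M^N = \ID$, the content of a zone therefore takes at most $8N$
values along an orbit. Since $T$ is bijective, $f^{(8N)!} = \ID$. This is (iii).

If the displacement of the head of $M$ were uniformly bounded, the orbits of $M$
would have uniformly bounded size, and $M$, being injective, would be periodic.
So in case (iv), for every $r$ some orbit of $M$ has the head left of $-r$ at
one time and right of $r$ at another. On a bi-infinite word that is a single
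zone with phase $0$, the map $T^4$ performs one step of $M$. Hence some
$T$-orbit contains a word with only right letters in $[-r,r]$, and also a word
with only left letters there. Write these words under a fixed bi-infinite run of
frames, and let $r \to \infty$ along a convergent subsequence. We get a linked
pair $(\xi,\xi')$ where $\xi$ holds only right letters and $\xi'$ holds only
left letters. Both points are fixed, $u(\xi) = 0$ and $u(\xi') = 1$. Finally,
linked points of a periodic map lie on one orbit, so $f$ is not periodic.
\end{proof}

\subsection{The conjugator when the $n$th program halts}

\begin{lemma}
\label{lem:Halts}
If $M$ is periodic, there are block maps $v,w : Y \to \F^\Z$ such that
\[ g(\xi,y,z) = (\xi,\ y+v(\xi),\ z+w(\xi)) \]
is an involution with $g \circ \alpha' = \beta' \circ g$.
\end{lemma}

\begin{proof}
Expanding both sides shows that $g \circ \alpha' = \beta' \circ g$ is equivalent
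to
\begin{equation}
\label{eq:Cocycle}
v \circ f = v \quad\text{and}\quad u = v + w + w \circ f.
\end{equation}
Consider the waiting time
\[ \tau(\xi,i) = \inf\{t \geq 0 \mid u(f^t\xi)_i = 0\} \in \N \cup \{\infty\}. \]
Let $v(\xi)_i = 1$ exactly when $\tau(\xi,i)$ is infinite, and let
$w(\xi)_i = 1$ exactly when it is finite and odd. By Lemma~\ref{lem:f}(iii),
$f^P = \ID$ for some $P \geq 1$. So $\tau$ is either infinite or less than $P$,
and $v,w$ are block maps. Also, $\tau$ is infinite on all of an orbit or on none
of it, so $v \circ f = v$.

We check the second equation at $\xi$, in the cell $i$. If
$\tau(\xi,i) = \infty$, both sides are $1$. If $0 < \tau(\xi,i) < \infty$, then
$\tau(f\xi,i) = \tau(\xi,i) - 1$, and again both sides are $1$. If
$\tau(\xi,i) = 0$, let $t = \tau(f\xi,i) < \infty$. Either $t = 0$, or the bit
changes at the times $0$ and $t$. So $t$ is even by Lemma~\ref{lem:f}(ii), and
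both sides are $0$.

Clearly $g^2 = \ID$, and $g \neq \ID$ by \eqref{eq:Cocycle}, because $u$ is not
the zero map.
\end{proof}

\subsection{Building the maps from the generators}

Let $\lambda$ be one of the four tracks, and let $F : \Omega \to \F^\Z$ be a
block map that does not read $\lambda$. Write $\sh{\lambda}{F}$ for the
automorphism that adds the value of $F$ to the track $\lambda$. Both proofs
below are algorithms that output a word in the generators of $\Gamma$.

\begin{lemma}
\label{lem:Shear}
If $F$ reads neither $\lambda$ nor some other track $\mu$, then
$\sh{\lambda}{F} \in \Gamma$.
\end{lemma}

\begin{proof}
The local rule of $F$ is a polynomial over $\F$, and $\sh{\lambda}{F}$ is
additive in $F$. So we may assume that $F$ is a product of shifts of the two
remaining tracks. We use induction on the number of factors, for both orders of
$\lambda$ and $\mu$ at once. The empty product gives the symbol permutation
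$\sh{\lambda}{1}$. Otherwise $F = F' \cdot \sigma^j\nu$ for a track $\nu$. Apply
in succession
\[ \sh{\mu}{F'},\quad \sh{\lambda}{\mu \cdot \sigma^j\nu},\quad
   \sh{\mu}{F'},\quad \sh{\lambda}{\mu \cdot \sigma^j\nu}. \]
This restores $\mu$, and adds
$(\mu + F') \cdot \sigma^j\nu + \mu \cdot \sigma^j\nu = F$ to $\lambda$. The
first map is in $\Gamma$ by induction. The second is the symbol permutation
$\sh{\lambda}{\mu \cdot \nu}$ conjugated by a power of the partial shift of
$\nu$.
\end{proof}

Let $E \subset \F^\Z$ be clopen, and suppose that for every $c$ the
\emph{windows} $[i,i+\ell-1]$ with $\sigma^i(c) \in E$ are pairwise disjoint.
For $\theta \in \Sym(\F^\ell)$, let $\theta_E \in \Aut(\Omega)$ apply $\theta$
to the track $x$ in every window.

\begin{lemma}
\label{lem:Window}
Every such $\theta_E$ is in $\Gamma$.
\end{lemma}

\begin{proof}
The map $\theta \mapsto \theta_E$ is a homomorphism. Since the hypercube is
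connected, the transpositions along its edges generate $\Sym(\F^\ell)$. So we
may assume that $\theta$ exchanges two words differing only in the coordinate
$j$. Let $K(c)$ be the indicator of the $j$th cells of the windows, and let
$F(c,x)$ be the indicator of the cells that $\theta_E$ flips. Then
$K \cdot F = F$, and $F$ does not depend on the bits of $x$ in cells where
$K = 1$. Hence applying in succession
\[ \sh{y}{F},\quad \sh{x}{K \cdot y},\quad \sh{y}{F},\quad \sh{x}{K \cdot y} \]
restores $y$, and adds $K \cdot (y+F) + K \cdot y = F$ to $x$. All four maps are
in $\Gamma$ by Lemma~\ref{lem:Shear} with $\mu = z$.
\end{proof}

\begin{lemma}
\label{lem:InGamma}
The maps $\alpha'$ and $\beta'$ are in $\Gamma$, and words for them can be
computed from $n$. If $M$ is periodic, the involution $g$ of
Lemma~\ref{lem:Halts} is in $\Gamma$.
\end{lemma}

\begin{proof}
Take $\ell = 2m$. Let the windows of $E_0$ be the frames. Let the windows of
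$E_1$ be the middle $2m$ cells of each pair of adjacent frames. In each family
the windows are disjoint, and every pair of adjacent letters fills a window of
exactly one family. Since $\pi$ preserves the positions of the occurrences of
$W$, the map $\pi_{E_1} \circ \pi_{E_0}$ applies $a$ to every run of frames.
Therefore
\begin{align*}
\alpha' &= (b \times b)_{E_0} \circ \pi_{E_1} \circ \pi_{E_0} \circ \sh{z}{y}, \\
\beta' &= \alpha' \circ \sh{z}{u}, \\
g &= \sh{y}{v} \circ \sh{z}{w}.
\end{align*}
As $u$, $v$ and $w$ read only $c$ and $x$, Lemmas~\ref{lem:Shear}
and~\ref{lem:Window} cover every factor.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}
\label{lem:Switch}
The map $\alpha'$ has no switch. If $M$ is not periodic, then $\beta'$ has one.
\end{lemma}

\begin{proof}
The track $y$ is constant along $\alpha'$-orbits, so linked points have the same
$y$. A fixed point of $\alpha'$ has $y = 0$. On the set where $y = 0$, the map
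$\alpha'$ acts as $f \times \ID$, which has no point of least period two by
Lemma~\ref{lem:f}(i).

If $M$ is not periodic, take $(\xi,\xi')$ from Lemma~\ref{lem:f}(iv), with
$\xi_r \to \xi$ and $f^{t_r}(\xi_r) \to \xi'$. Along a subsequence,
$(\beta')^{t_r}(\xi_r,0,0)$ converges to a point $(\xi',0,z)$, so
$((\xi,0,0),(\xi',0,z))$ is linked. Its first point is fixed because
$u(\xi) = 0$. Its second point has least period two because $u(\xi') = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
With $\Phi$ from Lemma~\ref{lem:Phi}, put $G = \Phi(\Gamma) \cong \Gamma$,
$\alpha(n) = \Phi(\alpha')$ and $\beta(n) = \Phi(\beta')$. By
Theorem~\ref{thm:KO} and Lemma~\ref{lem:InGamma}, $\alpha$ and $\beta$ are
computable maps into $G$.

The word problem is in co-NP by the usual argument \cite{Sa20}. The generators
of $\Gamma$ and their inverses have radius at most one. So a product of $k$ of
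them is nontrivial if and only if it changes the middle cell of some word of
length $2k+1$, and such a witness can be checked in polynomial time.

Lemmas~\ref{lem:Halts} and~\ref{lem:InGamma} give (1)$\Rightarrow$(2), with the
involution $\Phi(g)$. The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(6) are
immediate. If the $n$th program does not halt, then by Lemmas~\ref{lem:Switch}
and~\ref{lem:Phi}, $\beta(n)$ has a switch and $\alpha(n)$ has none. Embeddings
preserve switches, so (6) fails. Thus (1)--(6) are equivalent.

If the program halts, then $f^P = \ID$ for some $P \geq 1$, so
$(\alpha')^{2P} = \ID$, and the conjugate $\beta'$ is periodic too. If it does
not halt, then neither $\alpha'$ nor $\beta'$ is periodic, since their common
factor $f$ is not. As $\Phi$ is injective, both forms of (7) are equivalent
to (1).
\end{proof}

\section{Questions}

Switches are preserved by embeddings, but they need not lift through factor
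maps. Our argument therefore does not address the following point, which was
raised in \cite{Sa20}.

\begin{question}
Can the condition that one of the systems $(X,\alpha(n))$ and $(X,\beta(n))$ is
a factor of the other be added to the list in Theorem~\ref{thm:Main}?
\end{question}

\end{document}
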